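\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\cub}{\mathrm{cub}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
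\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title[Cubic surfaces and truncated fundamental groups]
{The moduli space of cubic surfaces and the truncations of its
orbifold fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Allcock, Basak and Looijenga presented the orbifold fundamental group of the
moduli space of cubic surfaces in terms of the Petersen graph, and identified
its quotients by the $\ell$th powers of the generators for $\ell=2,3,6$. We
identify the quotient for $\ell=4$: it is a finite extension of a Heisenberg
group over the Gaussian integers. For every $\ell\ge5$ the quotient contains a
nonabelian free group. Both results use a one-parameter family of symplectic
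representations of rank ten. This family also realizes the associated branched
covers of the moduli space as immersed Legendrian fourfolds in $\PP^9$, which
answers a question of these authors about $\ell=3,4,5$. As a byproduct, a
lattice in the complex Heisenberg group of dimension nine is the fundamental
group of a smooth projective variety.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M_\cub$ be the moduli orbifold of smooth cubic surfaces, and let
$\M^\st_\cub$ be that of the stable ones, which may have nodes. A small loop
around the discriminant $\M^\st_\cub\smallsetminus\M_\cub$ is called a
\emph{meridian}. The \emph{$\ell$-truncation} $G_\ell$ of
$G=\pi_1^{\rm orb}(\M_\cub)$ is its quotient by the $\ell$th powers of the
meridians. It is the deck group of the universal orbifold cover
$\M^\st_\cub[\ell]\to\M^\st_\cub$ with ramification of order $\ell$ along the
discriminant. Our goal is to determine $G_4$, and to place these groups and
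covers in a single family.

We start from the work of Allcock, Basak and Looijenga \cite{ABL}. The vertices
of the Petersen graph $\Ps$ are the $2$-element subsets $ab$ of
$\{1,\dots,5\}$, and two are joined if they are disjoint. Its Artin group
$\Art(\Ps)$ has generators $\sigma_v$, which braid for joined vertices and
commute otherwise. The six vertices at distance two from $v$ form a hexagon.
If we enumerate it cyclically as $v_1,\dots,v_6$, in either direction, then a
unique $\rho\in\Sf_5$ fixes $v$ and takes each $v_j$ to $v_{j+1}$. The main
theorem of \cite{ABL} states that $G$ is the quotient of
$\Art(\Ps)\rtimes\Sf_5$ by any one of the mutually conjugate relations
\begin{equation}\label{eqn:rot}
\sigma_{v_1}\sigma_{v_2}\sigma_{v_3}\sigma_{v_4}\sigma_{v_5}=\rho\sigma_v,
\end{equation}
and that the $\sigma_v$, which are meridians, generate $G$. Three truncations
are identified in \cite[\S5.3]{ABL}. The group $G_2$ is the Weyl group $W$ of
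type $E_6$, and $\M^\st_\cub[2]$ is the moduli space of marked stable cubic
surfaces. The group $G_3$ is the finite simple group $\mathrm U_5(2)$. The
group $G_6$ is the lattice in $\PU(1,4)$ of Allcock, Carlson and Toledo
\cite{ACT}, and $\M^\st_\cub[6]$ is the complex ball.

We shall write down a projective symplectic representation $R_q$ of $G$ of rank
ten over $\ZZ[q^{\pm1}]$; see \eqref{eqn:T}. For $q=e^{2\pi i/\ell}$ with
$\ell\ge 2$ it factors through $G_\ell$. Let $\Heis$ be the set
$\ZZ[i]^4\times\ZZ[i]^4\times\ZZ[i]$ with the product
\[
\textstyle(\xi,\eta,\zeta)(\xi',\eta',\zeta')=
(\xi+\xi',\ \eta+\eta',\ \zeta+\zeta'+\sum_j\xi_j\eta'_j).
\]
This is the standard lattice in the complex Heisenberg group of complex
dimension nine.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\ell\ge2$ and $q=e^{2\pi i/\ell}$.
\begin{enumerate}
\item[(i)] For $\ell=4$, the map $R_q:G_4\to\PSp_{10}(\CC)$ is injective, and
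there are exact sequences
\[
1\to\Heis\to G_4\to F\to1,\qquad 1\to 4\circ2^{1+6}\to F\to W\to1.
\]
Here $4\circ2^{1+6}$ is the central product of $\ZZ/4$ with an extraspecial
group of order $2^7$, so that $|F|=13271040$.
\item[(ii)] For $\ell=5$ and for $\ell\ge7$, the group $R_q(G_\ell)$ is Zariski
dense in $\PSp_{10}(\CC)$. For $\ell=5$ it lies in a cocompact arithmetic
lattice of the quaternionic hyperbolic group $\PSp(1,4)$.
\end{enumerate}
Consequently $G_\ell$ is finite if and only if $\ell\le3$, is virtually
nilpotent if and only if $\ell\le4$, and contains a nonabelian free group if
and only if $\ell\ge5$.
\end{theorem}

The last sentence follows from (i), (ii), the three known cases and the Tits
alternative.

Question 1.2 of \cite{ABL} asks for an interpretation of the covers
$\M^\st_\cub[\ell]$ for $\ell=3,4,5$. Our second theorem provides one, in which
these three values appear as the elliptic, parabolic and hyperbolic cases of
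one construction. A holomorphic immersion of a fourfold in the projective space
of a symplectic space $(\CC^{10},\omega)$ is called \emph{Legendrian} if its
local lifts $f$ satisfy $\omega(f,df)=0$.

\begin{theorem}\label{thm:covers}
Let $\ell\ge2$, $\ell\ne6$, and $q=e^{2\pi i/\ell}$. Then $\M^\st_\cub[\ell]$
is a complex manifold and admits an $R_q$-equivariant Legendrian immersion in
$\PP^9$.
\begin{enumerate}
\item[(i)] For $\ell=3$, the group $\mathrm U_5(2)$ acts faithfully on this
$\PP^9$, through the compact quaternionic group $\PSp(5)$.
\item[(ii)] For $\ell=4$, the image lies in an affine chart $\CC^9$. The
quotient $\Heis\backslash\M^\st_\cub[4]$, a branched cover of degree $256$ of
the marked moduli space, inherits a Lagrangian immersion in the abelian variety
$(\CC/\ZZ[i])^8$.
\item[(iii)] For $\ell=5$, the image lies in the twistor space of quaternionic
hyperbolic $4$-space, and its projection to that hyperbolic space is still an
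immersion.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:kahler}
The group $\Heis$ is the fundamental group of a smooth projective threefold.
\end{corollary}

Nonabelian nilpotent K\"ahler groups go back to Sommese--Van de Ven \cite{SV},
Campana \cite{Cam} and Carlson--Toledo \cite{CT}. The examples reviewed in
\cite[\S4.2]{Cl} are central extensions of abelian groups by $\ZZ$, and
products of these. In Corollary \ref{cor:kahler} the commutator is instead a
holomorphic symplectic form. Lagrangian subvarieties of abelian varieties were
used in \cite{BT,BPS} to produce fundamental groups with nonabelian nilpotent
quotients. We know of no earlier example of that kind whose fundamental group
is itself nilpotent.

For $\ell=5$ our results fall short of a determination of the group. We have
not been able to answer the following.

\begin{question}
Is $R_q$ injective on $G_5$? Does its image have finite covolume in
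$\PSp(1,4)$?
\end{question}

Several ingredients have predecessors. Jones \cite{Jo} observed that the Hecke
algebra representations given by rectangular Young diagrams descend to mapping
class groups of punctured spheres. Our $R_q$ is an analogue of this for $E_6$.
On an $E_6$-subdiagram of $\Ps$ it is the Hecke algebra representation of
degree ten, written in the style of a $W$-graph \cite{KL}; the point is that it
extends to $\Ps$ and satisfies \eqref{eqn:rot}. Humphries \cite{Hu} used Jones'
representation to show that the genus two mapping class group has infinite
truncations for $\ell\ge4$, and Deroin and March\'e \cite{DM} related
truncations of order five of mapping class groups to complex hyperbolic
geometry. The Petersen presentation of $W$ is studied in \cite{HR}. A much
larger truncation of order two, that of Allcock's monstrous proposal, has been
determined by Engel and Looijenga \cite{EL}.

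For $\ell=2$ the immersion of Theorem \ref{thm:covers} is Coble's embedding
\cite{AF,CGL}. We deform it by means of Cherednik's connection \cite{Ch}. The
idea of obtaining elliptic, parabolic and hyperbolic structures by varying the
parameter of such a connection is taken from \cite{CHL}.

\smallskip
Here is how the Heisenberg group arises. Each index $e\in\{1,\dots,5\}$
determines a subdiagram of $\Ps$ of type $3A_2$, and the three full twists in
it define a single element $z_e\in G$. In $G_4$ any two of these behave like
quarter turns of the plane, so that $z_4z_5^{-1}$ is a translation. Its
conjugates under the three $A_2$-factors give eight copies of $\ZZ[i]$, indexed
by the vertices of a cube, and we show that only antipodal vertices fail to
commute. A count of the boundary divisors of the marked moduli space then helps
us to see that the five Heisenberg groups so obtained coincide.

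\tableofcontents

\section{A symplectic representation of rank ten}

Letters $a,b,c,d,e$ used as indices denote the distinct elements of
$\{1,\dots,5\}$.

\subsection{The matrices}
Let $U$ be the free $\ZZ[q^{\pm1}]$-module with basis
$x_1,\dots,x_5,y_1,\dots,y_5$. We use the same letter after specializing $q$ to
a complex number. The group $\Sf_5$ permutes the indices. Let $\omega$ be the
symplectic form with $\omega(x_a,y_a)=1$ for which the other pairs of basis
vectors are perpendicular. Define $T_{ab}\in\GL(U)$ by
\begin{equation}\label{eqn:T}
x_a\mapsto x_a,\quad y_a\mapsto qy_a+x_b,\quad
x_c\mapsto q(x_c-y_d-y_e),\quad y_c\mapsto y_c .
\end{equation}
This map is the identity on $U_{ab}:=\la x_a,x_b,y_c,y_d,y_e\ra$ and is
multiplication by $q$ on $U/U_{ab}$. One reads off that
\[
(T_v-1)(T_v-q)=0,\qquad \omega(T_v\xi,T_v\xi')=q\,\omega(\xi,\xi').
\]
In particular $T_v^\ell=1$ if $q\neq1$ is an $\ell$th root of unity.

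\begin{proposition}\label{prop:rep}
The $T_v$ satisfy the Artin relations of $\Ps$. In the notation of
\eqref{eqn:rot} we have $T_{v_1}\cdots T_{v_5}=-q^2\rho T_v$.
\end{proposition}

\begin{proof}
By symmetry it suffices to check one relation of each kind. Put $E_v=T_v-q$ and
$p=1-q$. The product $E_{13}E_{12}$ commutes with the transposition $(45)$ and
is given by
\begin{gather*}
x_1\mapsto p^2x_1,\qquad x_2,x_3\mapsto-pq(y_4+y_5),\qquad
x_4\mapsto-q(x_1+py_5),\\
y_1\mapsto-q(y_4+y_5),\qquad y_2,y_3\mapsto px_1,\qquad y_4\mapsto p^2y_4 .
\end{gather*}
So it also commutes with $(23)$, which means that it equals $E_{12}E_{13}$.

Let $E=E_{12}$ and $E'=E_{34}$. Evaluation on $x_1,x_5,y_1,y_5$ gives
\begin{equation}\label{eqn:psi}
EE'E+qE=\psi_5(\cdot)\,y_5=E'EE'+qE',
\end{equation}
where the linear form $\psi_e$ is defined by
\[
\psi_e(x_a)=-p^2q,\quad\psi_e(x_e)=2q^2,\quad
\psi_e(y_a)=-pq,\quad\psi_e(y_e)=p(1-q+q^2).
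\]
Since $E_v^2=pE_v$, the equality of the outer terms of \eqref{eqn:psi} is the
braid relation.

Finally take $v=12$, $\rho=(12)(345)$ and
$\Pi=T_{13}T_{24}T_{15}T_{23}T_{14}$. By the Artin relations, $\rho^{-1}\Pi$
commutes with $T_{13},T_{24},T_{15},T_{23}$, and also with $T_{12}$. As a
module over the first four operators, $U_{12}$ is generated by $y_3$, since
\[
E_{13}y_3=x_1,\ \ E_{23}y_3=x_2,\ \ E_{15}x_2=-q(y_3+y_4),\ \
E_{24}x_1=-q(y_3+y_5).
\]
Likewise $U/U_{12}$ is generated by $x_4$, since modulo $U_{12}$ we have
\[
E_{13}x_4=-qy_2,\quad E_{23}x_4=-qy_1,\quad E_{13}y_1=x_3,\quad E_{15}y_1=x_5.
\]
Applying the five factors of $\Pi$ in turn we get
\[
y_3\mapsto y_3\mapsto qy_3+x_2\mapsto q(x_2-y_4)\mapsto-q^2y_4\mapsto-q^2y_4,
\]
and modulo $U_{12}$,
\begin{multline*}
x_4\mapsto x_4\mapsto q(x_4-y_1)\mapsto q^2(x_4-y_1-y_2)-qx_5\\
\mapsto-q^3y_2-q^2x_5\mapsto-q^3x_5 .
\end{multline*}
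Hence $\rho^{-1}\Pi=-q^2T_{12}$ on $U_{12}$ and on $U/U_{12}$. Over $\QQ(q)$
these are the two eigenspaces of $T_{12}$, so the identity holds on $U$.
\end{proof}

Thus $\sigma_v\mapsto T_v$, together with the action of $\Sf_5$, defines a
projective representation $R_q$ of $G$. Since $\rho$ is odd, each $\lambda$
with $\lambda^4q^2=1$ gives a linear lift
\[
R_{q,\lambda}:\quad\sigma_v\mapsto\lambda T_v,\qquad
g\mapsto\sgn(g)g\quad(g\in\Sf_5).
\]
This lift preserves $\omega$ if $\lambda^2q=1$.

\subsection{The full twists}
Let $s=\sigma_{12}$ and enumerate its hexagon as
\begin{equation}\label{eqn:hexagon}
(s_1,\dots,s_6)=
(\sigma_{14},\sigma_{23},\sigma_{15},\sigma_{24},\sigma_{13},\sigma_{25}).
\end{equation}

\begin{lemma}\label{lemma:twists}
In $G$ we have $(s_1s_2s_3)^4=s^2s_5^2$ and $(s_1s_2)^3=(s_4s_5)^3$. Hence
$z_e:=(\sigma_{ab}\sigma_{cd})^3$ depends only on $e$, and it commutes with the
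six $\sigma_v$ with $e\notin v$.
\end{lemma}

\begin{proof}
Put $\Theta_k=(s_1\cdots s_{k-1})^k$ and
$J_k=s_{k-1}\cdots s_1s_1\cdots s_{k-1}$. In a braid group we have
$\Theta_k=\Theta_{k-1}J_k$. By \eqref{eqn:rot}, $s_1\cdots s_5=\rho s$ and
$s_5\cdots s_1=\rho^{-1}s$, so that $\Theta_6=s^6$ and $J_6=s^2$. It follows
that $J_5=s^2s_5^{-2}$ and $J_4=s^2s_4^{-1}s_5^{-2}s_4^{-1}$. Therefore
$\Theta_4=s^2s_5^2$ and $\Theta_3=s_5^2s_4s_5^2s_4=(s_4s_5)^3$.
\end{proof}

Define $y_e^*\in U$ by $\omega(y_e^*,\cdot)=\psi_e$. By \eqref{eqn:psi} we have
$\psi_eT_v=\psi_e$, and hence $T_vy_e^*=qy_e^*$, whenever $e\notin v$.

\begin{lemma}\label{lemma:Z}
Let $q\in\CC^\times$ with $(1-q)(1-q+q^2)\ne0$. Then $Z_e:=(T_{ab}T_{cd})^3$
fixes $y_e$, multiplies $y_e^*$ by $q^6$, and acts as $-q^3$ on the
$\omega$-orthogonal complement of these two vectors.
\end{lemma}

\begin{proof}
The operators $T_{ab},T_{cd}$ define a representation of the Hecke algebra of
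$\Sf_3$, which is semisimple for such $q$. Its simple modules are the
characters $T\mapsto1$ and $T\mapsto q$, and a plane on which the full twist
acts as $-q^3$. The operator \eqref{eqn:psi} has rank one and is nonzero in the
first character, which therefore occurs exactly once. So does the second,
because $\omega$ puts the two in duality. They are realized on $y_e$ and
$y_e^*$.
\end{proof}

\subsection{The hermitian form}
Let $q=e^{2i\vartheta}$ with $0<\vartheta\le\pi/2$. Put
$\delta=2\sin\vartheta$ and $u=-ie^{i\vartheta}$, so that $u^2=-q$ and
$u\delta=1-q$. In the basis $x'_a=u^{-1}x_a$, $y_a$, the operator
$u^{-1}E_{ab}$ is real:
\[
x'_a\mapsto\delta x'_a,\quad y_a\mapsto x'_b,\quad
x'_c\mapsto y_d+y_e,\quad y_c\mapsto\delta y_c .
\]
A check on pairs of basis vectors shows that it is self-adjoint for the
hermitian form $B$ given by
\begin{align*}
B(x'_a,x'_a)&=\delta^3,& B(x'_a,y_a)&=2,& B(y_a,y_a)&=\delta^3-\delta,\\
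B(x'_a,x'_b)&=2\delta,& B(x'_a,y_b)&=\delta^2,& B(y_a,y_b)&=\delta .
\end{align*}
So the two eigenspaces of $T_v$ are $B$-orthogonal, and $T_v$ preserves $B$.
Decomposing $U$ under $\Sf_5$, we find that $B$ is the orthogonal sum of four
copies of the first and one copy of the second of the forms
\[
(\delta^2-2)\begin{pmatrix}\delta&-1\\-1&\delta\end{pmatrix},\qquad
\begin{pmatrix}\delta^3+8\delta&4\delta^2+2\\
4\delta^2+2&\delta^3+3\delta\end{pmatrix}.
\]
The second has determinant $(\delta^2-1)(\delta^2-2)^2$. Hence $B$ has
signature $(10,0)$ for $\delta>\sqrt2$, signature $(2,8)$ for
$1<\delta<\sqrt2$, and signature $(5,5)$ for $\delta<1$. The two transitions
occur at $\ell=4$ and $\ell=6$.

\begin{lemma}\label{lemma:irreducible}
If $\delta\ne1,\sqrt2$, then $R_q$ is irreducible. The group preserving both
$\omega$ and $B$ is the compact group $\Sp(5)$ if $\delta>\sqrt2$, and is
$\Sp(1,4)$ if $1<\delta<\sqrt2$.
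\end{lemma}

\begin{proof}
The operator \eqref{eqn:psi} is a multiple of a self-adjoint one, so $\psi_5$
is a nonzero multiple of $B(\cdot,y_5)$. An invariant subspace therefore either
contains $y_5$ or is $B$-orthogonal to it. As $y_5$ generates $U$ and $B$ is
nondegenerate, such a subspace is $U$ or $0$.

Define an antilinear map $J$ by $B(\xi,\xi')=\omega(\xi,J\xi')$. It commutes
with $R_{q,\lambda}(G)$ when $\lambda^2q=1$, so $J^2$ is a real scalar. If this
scalar were positive, then $U$ would have a real form consisting of $B$-null
vectors, and $B$ would have signature $(5,5)$. So in the two stated ranges a
multiple of $J$ is a quaternionic structure, and the assertion follows.
\end{proof}

\subsection{The truncations of order at least five}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\ell=5$ or $\ell\ge7$. Let $Y$ and $Y^*$ be the spans of the $y_e$ and of
the $y_e^*$. Both are $\omega$-isotropic; for $Y^*$ this holds because $y_c^*$
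and $y_d^*$ are $q$-eigenvectors of $T_{ab}$. The matrix $(\psi_j(y_k))$ is
$q(1-q)$ times the real symmetric matrix $h$ with diagonal entries $q+\bar q-1$
and all other entries $-1$. This matrix is invertible, so $U=Y\oplus Y^*$.

By Lemma \ref{lemma:Z}, the symplectic map $r_e=-q^{-3}Z_e$ preserves $Y$ and
$Y^*$. On $Y$ it is the complex reflection in $y_e$, with eigenvalue
$-q^{-3}\ne\pm1$, relative to the hermitian form $h$. Since
$0<|q+\bar q-1|<1$, the plane $P=\la y_c,y_d\ra$ has signature $(1,1)$, and
$r_c,r_d$ act on the associated hyperbolic plane as rotations with distinct
centers. Neither is trivial or a half turn. So they generate an infinite
subgroup of $\PGL(P)$ with no orbit of size at most two in $\PP(P)$. Such a
subgroup is Zariski dense. As $r_c,r_d$ act trivially on the $h$-orthogonal
complement of $P$, the Lie algebra $\mathfrak g$ of the Zariski closure of
$R_q(G)$ contains $\mathfrak{sl}(P)$.

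Identify $\mathfrak{gl}(Y)$ with $Y\otimes Y$ by means of the matrix $h$. Then
$\mathfrak{sl}(P)$ is the traceless part of $P\otimes P$, and these ten
subspaces span $\mathfrak{sl}(Y)$. So $\mathfrak g$ is an
$\mathfrak{sl}(Y)$-submodule of
\[
\mathfrak{sp}(U)=\mathfrak{gl}(Y)\oplus\Sym^2Y\oplus\Sym^2Y^*
\]
containing $\mathfrak{sl}(Y)$. If it contains both symmetric squares, it is all
of $\mathfrak{sp}(U)$. Otherwise its proper nonzero invariant subspaces in $U$
are one or both of $Y,Y^*$, and $G$ permutes them. But $T_v$ cannot exchange
$Y$ and $Y^*$, as it fixes a nonzero vector of $Y$. So each of these subspaces
is $G$-invariant, contrary to Lemma \ref{lemma:irreducible}.

Now let $\ell=5$. In the basis $x_a,y_a$, the entries of $\delta B$ are
integral Laurent polynomials in $q$, because $u\delta=1-q$ and
$\delta^2=2-q-q^{-1}$. So the isometries of $(\omega,\delta B)$ form an
algebraic group over $\QQ(\sqrt5)$. At the two real places $\delta$ equals
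$2\sin(\pi/5)\in(1,\sqrt2)$ and $2\sin(2\pi/5)>\sqrt2$, which gives $\Sp(1,4)$
and the compact $\Sp(5)$. By \cite{BHC}, the isometries with entries in
$\ZZ[q]$ form a cocompact lattice in $\Sp(1,4)$. This lattice contains the
image of $R_{q,q^2}$.
\end{proof}

\section{Determination of the fourth truncation}

In this section all group elements are taken in $G_4$. We put
$\tau_v=\sigma_v^2$, so that $\tau_v^2=1$.

\subsection{Translations}

\begin{lemma}\label{lemma:tau}
For $v=ab$ and $w=cd$ we have $\sigma_w\tau_v\sigma_w^{-1}=z_e\tau_v\tau_w$,
$z_e^4=1$ and $[\tau_v,\tau_w]=z_e^2$.
\end{lemma}

\begin{proof}
The first identity restates $z_e=\sigma_v^2\sigma_w\sigma_v^2\sigma_w$.
Squaring it gives $(\tau_v\tau_w)^2=z_e^{-2}$. Conjugation by $\tau_v$ inverts
the left side and fixes the right side.
\end{proof}

Call $z,z'\in G_4$ \emph{neighbors} if $z^4=z'^4=(zz')^2=1$.

\begin{lemma}\label{lemma:neighbors}
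For neighbors $z,z'$ there is a unique homomorphism $t:\ZZ[i]\to G_4$ with
$t(1)=z'z^{-1}$ and $zt(\lambda)z^{-1}=t(i\lambda)$. If $z''$ is a neighbor of
both $z$ and $z'$, and $t'$ belongs to $(z,z'')$, then $t(1)$ commutes with
$t'(i)$.
\end{lemma}

\begin{proof}
Put $g=z'z^{-1}$ and $g^*=zgz^{-1}$. The relation $(z'z)^2=1$ says that $z^2$
inverts $g$. Then $z'^4=1$ reads $gg^*g^{-1}g^{*-1}=1$. This gives $t$.
Finally $(z'z'')^2=t(1)t'(i)t(-1)t'(-i)$.
\end{proof}

We refer to the $t(\lambda)$ as the \emph{translations} of $(z,z')$. The six
generators $\sigma_v$ with $5\notin v$ are
\[
\alpha_1=\sigma_{23},\quad\alpha_2=\sigma_{13},\quad\alpha_3=\sigma_{12},
\qquad\beta_k=\sigma_{k4}\quad(k=1,2,3).
\]
The three groups $\la\alpha_k,\beta_k\ra$ commute with each other and with
$z_5$, and each $\alpha_k$ commutes with $z_4$. The subgroup
$\Sf_3\subset\Sf_5$ permutes the index $k$ and centralizes $z_4$ and $z_5$.

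\begin{lemma}\label{lemma:A3}
Any two of $z_1,\dots,z_5$ are neighbors. Let $t(\lambda)$ be the translations
of $(z_5,z_4)$, fix $k$, and put $t'(\mu)=\beta_kt(\mu)\beta_k^{-1}$. Then
$t(\lambda)$ and $t'(\mu)$ commute. Conjugation by $\alpha_k$ and by $\beta_k$
acts on the products $t(\lambda)t'(\mu)$ by applying to the column
$(\lambda,\mu)$ the matrices
\[
\begin{pmatrix}1&1\\0&i\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}0&-i\\1&1+i\end{pmatrix}.
\]
These products form the normal closure $M_k$ of $z_4z_5^{-1}$ in
$\la\beta_k,\alpha_k,\sigma_{k5}\ra$.
\end{lemma}

\begin{proof}
We may take $k=1$. In the notation \eqref{eqn:hexagon}, $\beta_1=s_1$,
$\alpha_1=s_2$ and $\sigma_{15}=s_3$. Let $\gamma=s_1s_2s_3$ and
$g_j=\gamma^jz_5\gamma^{-j}$. Then $g_4=z_5$, $g_1=z_4$, and
$g_{j+1}=s_jg_js_j^{-1}$ for $j=1,2,3$. With $J=s_2s_3^2s_2$ we have the braid
identities $g_1=Js_3^2$ and $\gamma^4=g_1s_1Js_1$. They give
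$g_1g_2=\gamma^4s_3^2s_1^{-2}$. Conjugation by $\gamma^2$ exchanges $s_1$ and
$s_3$, and so Lemma \ref{lemma:twists} yields
\begin{equation}\label{eqn:lantern}
g_1g_2=g_3g_4=\tau_{12}\tau_{13}\tau_{14}\tau_{15}.
\end{equation}
The right side has square $1$. Hence $g_1g_2g_3g_4=1$, and $g_1,g_2$ are
neighbors. Conjugating by $\gamma^{-1}$ and then by $s_1$, we see that
$g_4,g_1$ and $g_4,g_2$ are neighbors. Using $\gamma$ again, any two of the
$g_j$ are neighbors. Using $\Sf_5$, so are any two of the $z_e$.

The translations of $(g_4,g_1)$, $(g_4,g_2)$, $(g_4,g_3)$ are $t$, $t'$ and
$t''=\alpha_1t'\alpha_1^{-1}$. The relation $g_1g_2g_3g_4=1$ reads
$t''(1)=t(1)t'(i)$. By Lemma \ref{lemma:neighbors}, $t(1)$ commutes with
$t'(i)$, and $t''(1)$ commutes with $t(i)$. So $t'(i)$ commutes with every
$t(\lambda)$. Conjugating by $z_5$, we find that $t$ and $t'$ commute and that
$t''(\lambda)=t(\lambda)t'(i\lambda)$. This gives the first matrix. The second
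follows because $\beta_1$ commutes with $t''$, in view of
$\beta_1\alpha_1\beta_1=\alpha_1\beta_1\alpha_1$.

The group of products $t(\lambda)t'(\mu)$ is the normal closure of the
$g_jg_m^{-1}$ in $\la g_1,\dots,g_4\ra$. It is therefore normalized by $\gamma$
as well as by $s_1,s_2$, which proves the last assertion.
\end{proof}

\subsection{The cube}
For $\eps\in\{0,1\}^3$ put
$\beta^\eps=\beta_1^{\eps_1}\beta_2^{\eps_2}\beta_3^{\eps_3}$ and
\[
t_\eps(\lambda)=\beta^\eps t(\lambda)(\beta^\eps)^{-1}.
\]
We think of $\eps$ as a vertex of a cube, with antipode $\bar\eps$. Along each
edge in direction $k$, the two $t_\eps$ commute, and $\alpha_k,\beta_k$ act on
them by the matrices of Lemma \ref{lemma:A3}.

\begin{proposition}\label{prop:cube}
The elements $t_\eps(\lambda)$ and $t_{\eps'}(\mu)$ commute unless
$\eps'=\bar\eps$. There is a homomorphism $\zeta$ from $\ZZ[i]$ to the center
of the group they generate such that
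$[t_\eps(\lambda),t_{\bar\eps}(\mu)]=\zeta(\lambda\mu)$ whenever
$\eps_1+\eps_2+\eps_3$ is even. In particular this group is a quotient of
$\Heis$.
\end{proposition}

\begin{proof}
We first locate $z_3$. By \eqref{eqn:rot} we have
$s_6s_1s_2s_3s_4=s_1s_2s_3s_4s_5$, whence
\[
(s_1s_2)^{-1}s_6(s_1s_2)=s_3s_4s_5s_4^{-1}s_3^{-1}=(s_4s_5)^{-1}s_3(s_4s_5).
\]
So conjugation by
$s_5s_4s_5(s_1s_2)^{-1}=\alpha_2\beta_2\alpha_2(\beta_1\alpha_1)^{-1}$ takes
$(s_5,s_6)$ to $(s_4,s_3)$. It therefore takes $z_4$ to $z_3$, and it fixes
$z_5$. Since $(\beta_1\alpha_1)^{-1}=\alpha_1\beta_1\alpha_1^2z_5^{-1}$, the
translations of $(z_5,z_3)$ are
\begin{equation}\label{eqn:third}
\lambda\mapsto(\alpha_1\alpha_2)\,t_{110}(-i\lambda)\,(\alpha_1\alpha_2)^{-1}.
\end{equation}

Apply Lemma \ref{lemma:neighbors} to $z_5,z_4,z_3$. As the $\alpha_k$ commute
with $t_{000}$, it shows that $t_{000}(1)$ commutes with $t_{110}(1)$.
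Conjugating by $\alpha_1$, we see that it commutes with
$t_{010}(1)t_{110}(i)$, and hence with $t_{110}(i)$. Conjugation by $z_5$ now
shows that $t_{000}$ and $t_{110}$ commute. Next we conjugate by $\beta_1$.
Then $t_{100}(\lambda)$ commutes with $t_{010}(-i\mu)t_{110}((1+i)\mu)$, and
hence with $t_{010}$. So the face $\eps_3=0$ generates an abelian group. Using
$\beta_3$ and $\Sf_3$ we get the same for every face. This is the first
assertion.

The four subgroups $\la t_\eps,t_{\bar\eps}\ra$ thus commute with each other.
Put
\[
\chi(\lambda,\mu)=[t_{000}(\lambda),t_{111}(\mu)],\qquad
\chi'(\lambda,\mu)=[t_{100}(\lambda),t_{011}(\mu)].
\]
Conjugating the relation $[t_{100}(\lambda),t_{111}(\mu)]=1$ by $\alpha_1$ and
by $\alpha_1^2$ gives
\[
\chi(\lambda,i\mu)\,\chi'(i\lambda,\mu)=1,\qquad
\chi((1+i)\lambda,-\mu)\,\chi'(-\lambda,(1+i)\mu)=1 .
\]
By the first identity, the values of $\chi$ and $\chi'$ lie in two of the four
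subgroups. So they are central, $\chi$ and $\chi'$ are biadditive, and
$\chi'(\lambda,\mu)=\chi(i\lambda,i\mu)$. The second identity then reduces to
$\chi(\lambda,\mu)\chi(i\lambda,i\mu)=1$. Hence $\chi'=\chi^{-1}$ and
$\chi(i\lambda,\mu)=\chi(\lambda,i\mu)$. We take
$\zeta(\lambda)=\chi(1,\lambda)$. The remaining two antipodal pairs follow by
$\Sf_3$-symmetry.
\end{proof}

This construction singled out the indices $4$ and $5$, and we now restore the
symmetry. For a vertex $v$, let $\Lambda_v$ be the normal closure of the
elements $z_cz_d^{-1}$ with $c,d\notin v$ in the group generated by the hexagon
of $v$. Let $N_e$ be the group generated by the six $\Lambda_v$ with
$e\notin v$.

\begin{lemma}\label{lemma:faces}
The group $\Lambda_{12}$ is generated by the $t_\eps$ with $\eps_3=0$. The
group $N_5$ is generated by all the $t_\eps$, and also by $\Lambda_{12}$ and
$\Lambda_{34}$. It is normalized by each $\sigma_v$ with $5\notin v$.
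\end{lemma}

\begin{proof}
Let $\Lambda\subset\Lambda_{12}$ be generated by the face $\eps_3=0$. It is
normalized by $s_1,s_2,s_4,s_5$. By \eqref{eqn:third} it is generated by
$M_1$, $M_2$ and the translations of $(z_5,z_3)$. The transposition $(45)$
preserves $M_1$ and $M_2$, and takes the translations of $(z_5,z_3)$ to those
of $(z_4,z_3)$. The latter lie in $\Lambda$, because $z_3z_4^{-1}\in\Lambda$
and $z_4\in\Lambda z_5$ normalizes $\Lambda$. So $(45)$ normalizes $\Lambda$.
Then so do $s_3$ and $s_6$, the conjugates of $s_1$ and $s_4$ by $(45)$. Hence
$\Lambda=\Lambda_{12}$.

Let $N'$ be generated by all the $t_\eps$. It is normalized by the group
generated by the $\alpha_k,\beta_k$, and it is generated by the orbit of
$z_4z_5^{-1}$ under that group. We saw in the proof of Proposition
\ref{prop:cube} that this orbit contains $z_3z_5^{-1}$. By $\Sf_3$-symmetry it
contains all four $z_az_5^{-1}$. So $\Sf_4$ normalizes $N'$, and it follows
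that $N_5\subset N'$.

Conversely, $\la\Lambda_{12},\Lambda_{34}\ra$ is normalized by
$\alpha_1,\beta_1,\alpha_2,\beta_2$ and contains the translations of
$(z_5,z_1)$. By the analogue of \eqref{eqn:third} it contains
$\alpha_3t_{011}(\lambda)\alpha_3^{-1}=t_{010}(\lambda)t_{011}(i\lambda)$, and
hence $t_{011}$. Conjugation by powers of $\beta_1$ and $\beta_2$ gives the
rest of the face $\eps_3=1$. So this group contains $N'$.
\end{proof}

\subsection{A nilpotent subgroup of finite index}
Let $N$ be generated by all ten $\Lambda_v$, and put $C=\zeta(\ZZ[i])$. Let $K$
be the normal closure of the $\tau_v$, so that $G_4/K=G_2=W$. By Lemma
\ref{lemma:tau}, $K$ contains the $z_e$, and hence $N$.

\begin{proposition}\label{prop:N}
\leavevmode
\begin{enumerate}
\item[(i)] $N$ is normal in $G_4$, and $[N,N]=C$ is central in $N$.
\item[(ii)] Let $i$ act on $\bar N=N/C$ as conjugation by $z_5$. Then $\bar N$
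is a $\ZZ[i]$-module generated by nine elements. The group $G_4$ acts linearly
on it, and $(\sigma_v-1)(\sigma_v-i)=0$ on $\bar N$.
\item[(iii)] $K$ is generated by $N$, $z_5$ and the $\tau_v$, and
$K/N\la z_5\ra$ is an $\FF_2$-vector space of dimension at most six.
\end{enumerate}
\end{proposition}

\begin{proof}
For any two vertices $v,w$ there is an index $e\notin v\cup w$. Then $\sigma_w$
normalizes $N_e\supset\Lambda_v$, so $N$ is normal. The group $C=[N_5,N_5]$ is
generated by commutators of $t_{011}$ and $t_{100}$. These lie in
$\Lambda_{23}$ and $\Lambda_{12}$, hence in $N_4$. So $[N_5,N_5]\subset
[N_4,N_4]$, and by symmetry $[N_e,N_e]=C$ for all $e$. In particular $C$ is
central in each $N_e$, and thus in $N$. Since any two $\Lambda_v$ lie in a
common $N_e$, we get $[N,N]=C$.

The $z_e$ have a common image in $G_4/N$. It is central, since each $\sigma_v$
commutes with some $z_e$. Its square acts as $-1$ on each $N_e/C$, hence on
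$\bar N$. This gives the module structure and the linearity. The only
$\Lambda_v$ which is not visibly in $N_4$ or $N_5$ is $\Lambda_{45}$, and it
lies in $N_3=\la\Lambda_{14},\Lambda_{25}\ra$. So $\bar N=N_4/C+N_5/C$. Each
summand has eight generators. Seven of those of $N_5/C$ lie in
$\Lambda_{12}$, $\Lambda_{13}$ or $\Lambda_{23}$, hence in $N_4/C$. This leaves
nine generators. By Lemma \ref{lemma:A3} and its conjugate under $(45)$, the
quadratic relation for $\sigma_{12}$ holds on both summands. This proves (ii).

The group generated by $N$, $z_5$ and the $\tau_v$ is normal by Lemma
\ref{lemma:tau}, so it equals $K$. By the same lemma, $K/N\la z_5\ra$ is an
$\FF_2$-vector space spanned by the ten $\tau_v$. By \eqref{eqn:lantern} and
symmetry, the five relations $\sum_{b\ne a}\tau_{ab}=0$ hold in it. They have
rank four.
\end{proof}

So $G_4$ is virtually nilpotent. To determine it exactly we bring in the
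representation.

\subsection{The representation at $q=i$}\label{subsect:q=i}
As $-q^2=1$, the assignment $\sigma_v\mapsto T_v$ now defines a linear
representation $R$ of $G_4$. All five forms $\psi_e$ are equal to
$-(1+i)\phi$, where $\phi(x_a)=1-i$ and $\phi(y_a)=1$. So $\phi$ is
$G_4$-invariant. We have $\phi=\omega(n,\cdot)$ with
$n=\sum_ax_a-(1-i)\sum_ay_a$, and $T_vn=in$. Put
\[
V=\ker(\phi)/\CC n ,
\]
a symplectic space of dimension eight. By Lemma \ref{lemma:Z}, each $z_e$ acts
on $V$ as the scalar $i$. So $N$ acts trivially on $V$.

\begin{lemma}\label{lemma:F}
The group $F=G_4/N$ acts faithfully and irreducibly on $V$, and
$K/N\cong4\circ2^{1+6}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:tau}, $\tau_v$ and $\tau_w$ anticommute on $V$ if $v,w$ are
joined, and commute otherwise. The vertices $14,23,15,24,13,34$ span a diagram
of type $E_6$, whose Cartan matrix is invertible modulo $2$. So the
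corresponding $\tau_v$ are independent modulo scalars. By Proposition
\ref{prop:N}(iii) they form a basis of $K/N\la z_5\ra$. Hence $K/N$ has order
$2^8$, has the stated structure, and acts faithfully. It acts irreducibly,
since its irreducible representations in which $z_5=i$ have degree eight.

By Lemma \ref{lemma:tau}, the six corresponding $\sigma_v$ act on
$K/N\la z_5\ra$ as the simple reflections act on the $E_6$-lattice modulo $2$.
The Weyl group acts faithfully on the latter. So conjugation gives a faithful
action of $G_4/K$ on $K/N\la z_5\ra$. An element of $F$ which is trivial on $V$
centralizes $K/N$. It therefore lies in $K/N$, and is trivial.
\end{proof}

For $\xi\in\ker\phi$, define
$u(\xi):\eta\mapsto\eta+\phi(\eta)\xi+\omega(\xi,\eta)n$. These maps form the
complex Heisenberg group, for
\[
u(\xi)u(\xi')=u\big(\xi+\xi'+\tfrac12\omega(\xi,\xi')n\big).
\]
Moreover $R(g)u(\xi)R(g)^{-1}=u(R(g)\xi)$ for $g\in G_4$.

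Let $d=y_4-y_5$. The map $u(d)$ is symplectic, fixes $n$ and takes $y_5$ to
$y_4$. By Lemma \ref{lemma:Z} it conjugates $Z_5$ to $Z_4$, and $Z_5d=id$. So
$Z_4Z_5^{-1}=u((1-i)d)$, and more generally
\[
R(t_\eps(\lambda))=u\big((1-i)\lambda d_\eps\big),\qquad
d_\eps=R(\beta^\eps)d .
\]
In particular each $g\in N$ acts as some $u(\xi)$. Taking $\xi$ modulo $n$
defines a $G_4$-equivariant $\ZZ[i]$-linear map $\theta:\bar N\to V$.

\begin{lemma}\label{lemma:N5}
The composite $\Heis\to N_5\to\GL(U)$ is injective. The module $\theta(\bar N)$
equals $\theta(N_5/C)$ and is a lattice in $V$.
\end{lemma}

\begin{proof}
From \eqref{eqn:T} we get $d_{110}=ix_1+ix_2-iy_3-y_4-(1+i)y_5$. So in
$d_{111}=T_{34}d_{110}$ the coefficients of $x_4$ and $x_5$ are $-i$ and $0$.
Hence $\omega(d_{000},d_{111})=i$ and $R(\zeta(\lambda))=u(2\lambda n)$. By
Proposition \ref{prop:cube}, $\omega(d_\eps,d_{\eps'})$ is then $\pm i$ for
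antipodal vertices and zero otherwise. So the $d_\eps$ give a basis of $V$, and
the injectivity follows.

Let $V_\ZZ$ be the image of $\ZZ[i]^{10}\cap\ker\phi$ in $V$. The form $\omega$
is integral on it and has a unimodular Gram matrix on the $d_\eps$, so these
form a $\ZZ[i]$-basis of $V_\ZZ$. Since $V_\ZZ$ is $G_4$-invariant and $N$ is
the normal closure of $z_4z_5^{-1}$, we have
$\theta(\bar N)\subset(1-i)V_\ZZ=\theta(N_5/C)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
It suffices to show that $Q=\ker\theta$ is zero. Indeed, Lemma \ref{lemma:N5}
then gives $N=N_5\cong\Heis$, and Lemma \ref{lemma:F} gives the exact
sequences. The two lemmas also show that $R$ is injective. Its image contains
no nontrivial scalar, since it fixes $\phi$.

By Lemma \ref{lemma:N5} we have $\bar N\cong\ZZ[i]^8\oplus Q$. As $\bar N$ has
nine generators, $Q$ is a cyclic $\ZZ[i]$-module. The $\sigma_v$ are conjugate,
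so they act on $Q$ by one and the same scalar. Its fourth power is $1$, and so
$z_5^2$, a product of twelve generators, acts trivially on $Q$. But $z_5^2$
also acts as $-1$. Hence $2Q=0$, and it remains to show that $Q=(1+i)Q$.

Let $N'\subset N$ be the preimage of $(1+i)\bar N$. On $\bar N$ we have
$\tau_v-1=(1+i)(\sigma_v-1)$, and $z_5-1=i-1$. So $N/N'$ is central in $K/N'$.
Each $\tau_v$ commutes with some $z_e$, so all the $z_e$ are central in $K/N'$
as well. They have a common square there, as $N/N'$ has exponent two. By Lemma
\ref{lemma:tau}, the group $K/N'\la z_5^2\ra$ is then abelian. Its order is
\[
2^7\,|N/N'|=2^{15}\,|Q/(1+i)Q| .
\]

On the other hand, $K$ is a quotient of the fundamental group of the moduli
space of marked smooth cubic surfaces. That space consists of the pairs
$(p_5,p_6)$ which complete a fixed projective frame $p_1,\dots,p_4$ of $\PP^2$
to six points in general position. Put the line $p_1p_2$ at infinity. The space
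is then the complement in $\CC^4$ of $15$ irreducible hypersurfaces: $14$ given
by collinear triples, and one given by six points on a conic. So its first
homology group is $\ZZ^{15}$. Since $K$ is generated by involutions, its
abelianization has order at most $2^{15}$. Hence $Q=(1+i)Q$, and $Q=0$.
\end{proof}

\section{The branched covers as Legendrian varieties}

\subsection{Coble's embedding}
As in \cite{ABL}, we write $\M_\cub(L)\subset\M^\st_\cub(L)$ for the moduli
spaces of marked smooth and marked stable cubic surfaces. The second is smooth.
The complement of the first is a simple normal crossing divisor with one
component $D_s$ for each reflection $s\in W$. The reflection $s$ fixes $D_s$
pointwise, and components meet only if their reflections commute. We also use
that $\M^\st_\cub$ has a normal projective compactification by one point. For
all this see \cite[\S2]{ABL}.

The representation $R_{-1,1}$ makes $U=\CC^{10}$ a module over $G_2=W$, and in
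this section we let $W$ act in this way. It is irreducible by Lemma
\ref{lemma:irreducible}, hence is the unique irreducible $W$-module of
dimension ten. A reflection $s$ multiplies $\omega$ by $-1$. As $s^2=1$, this
says that $s\in\mathfrak{sp}(U)$.

Let $\hf$ be the reflection representation of $W$ and $\hf^\circ$ the
complement of its mirrors. For each of the $40$ root subsystems $S$ of type
$3A_2$, let $c_S$ be the product of its nine positive roots. The $c_S$ span an
irreducible module of dimension ten. They thus define an equivariant map
$\mathbf c:\hf\to U$ of degree nine, and we may view each $c_S$ as a linear
form on $U$. We need the following facts from \cite{CGL}; see also \cite{AF}.
\begin{enumerate}
\item[(a)] Blowing up six points on a cuspidal cubic defines a dominant
equivariant morphism $\pi:\hf^\circ\to\M_\cub(L)$.
\item[(b)] The $40$ Coble covariants define an equivariant embedding
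$\M^\st_\cub(L)\to\PP(U)$, under which they correspond to the $c_S$. Its
composite with $\pi$ is $[\mathbf c]$.
\end{enumerate}
The divisor of $c_S$ on $\M^\st_\cub(L)$ is the sum of the nine $D_s$ belonging
to $S$. By equivariance it suffices to see this along the divisor of six points
on a conic. The ten covariants whose $S$ contains the corresponding root are
products of the equation of that divisor with two determinants $|jkl|$, and the
other thirty are products of such determinants only.

We write $c$ for any local lift of Coble's embedding to $U$, and put
$\Delta=(\prod_Sc_S(c))^{1/10}$. This is homogeneous of degree four in $c$ and
vanishes simply along each $D_s$. For $c=\mathbf c$ it is the product of the
positive roots, up to a root of unity.

\begin{proposition}\label{prop:Omega}
There is a $W$-equivariant $\mathfrak{sp}(U)$-valued $1$-form $\Omega$ on
$\M^\st_\cub(L)$, with logarithmic poles and with residue $s$ along $D_s$, such
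that
\[
d\Omega=\Omega\wedge\Omega=0,\qquad \Omega\,c=c\,d\log\Delta-4\,dc .
\]
Furthermore $\omega(c,dc)=0$.
\end{proposition}

\begin{proof}
Sums over roots will run over positive roots. A reflection has trace zero on
$U$, so the central element $\sum_\alpha s_\alpha$ acts as zero. We claim that
$\sum_{\beta\perp\alpha}s_\beta=3s_\alpha$ on $U$. We may take
$s_\alpha=T_{12}$. The $15$ reflections in the sum are the transpositions of a
copy of $\Sf_6$. The $\Sf_6$-modules $U_{12}$ and $U/U_{12}$ have dimension
five, and are cyclic by the proof of Proposition \ref{prop:rep}. They are
therefore irreducible. The traces of $T_{13}$ on them are $1$ and $-1$, which
proves the claim. The remaining $20$ reflections then sum to $-4s_\alpha$.

A root lies in ten subsystems $S$. A pair of orthogonal roots lies in four, and
a pair of distinct nonorthogonal positive roots lies in one. So the operators
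$A_S=\frac1{18}\sum_{\beta\in S}s_\beta$ satisfy
\[
\textstyle\sum_{S\ni\alpha}A_S=\frac1{18}(10+12-4)s_\alpha=s_\alpha,
\qquad\sum_SA_S=0 .
\]
Hence $\Omega=\sum_SA_S\,d\log c_S(c)$ is independent of the lift $c$ and has
the stated residues. Its pullback is
$\pi^*\Omega=\sum_\alpha s_\alpha\,d\log\alpha$. This is the form of
Cherednik's connection, which is flat for all values of its parameter
\cite{Ch}. So $\Omega\wedge\Omega=0$.

The last two identities are unaffected by rescaling $c$, so we may check them
on $\hf$ with $c=\mathbf c$. The first amounts to
\begin{equation}\label{eqn:dunkl}
\textstyle\sum_\alpha(c_S-s_\alpha c_S)\,d\log\alpha=4\,dc_S .
\end{equation}
Write $c_S=\Delta_1\Delta_2\Delta_3$ according to the three factors of $S$. The
left side is a polynomial $1$-form of weight nine, anti-invariant under the
Weyl group of $S$. For a single $A_2$, the anti-invariant polynomials have
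degrees $3,5,6,\dots$. The anti-invariant $1$-forms have weight at least two,
and those of weight three are the multiples of $d\Delta_k$. So the left side is
a linear combination of the three forms $c_S\,d\log\Delta_k$. The normalizer of
$S$ permutes the factors transitively, so it is a multiple of $dc_S$.
Contraction with the Euler field gives $36c_S$ on the left, and $9c_S$ for
$dc_S$. This proves \eqref{eqn:dunkl}.

Finally, $\omega(\mathbf c,d\mathbf c)$ is a $W$-anti-invariant $1$-form with
coefficients of degree $17$. Its Hodge dual is an invariant $5$-form. By
Solomon's theorem \cite{So}, the invariant polynomial forms are generated by
the basic invariants and their differentials. So a nonzero invariant $5$-form
has coefficients of degree at least $1+4+5+7+8=25$. Hence
$\omega(\mathbf c,d\mathbf c)=0$.
\end{proof}

\subsection{A deformation and its monodromy}
Fix $0\le\kappa<\frac12$. On the universal cover of $\M_\cub(L)$, let $\Phi$ be
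the $\Sp(U)$-valued solution of $d\Phi=\kappa\Phi\Omega$ which equals $1$ at a
base point. The group $G$ acts on this cover. If $\bar g$ denotes the image of
$g$ in $W$, then
\[
\Phi(gx)\,\bar g=R'_\kappa(g)\,\Phi(x)
\]
defines a representation $R'_\kappa$ of $G$. Put
\[
f=\Delta^{-\kappa}\Phi\,c,\qquad\eta=\Delta^{-\kappa}\Phi\,dc .
\]
The map $[f]$ to $\PP(U)$ is globally defined and $R'_\kappa$-equivariant.
Proposition \ref{prop:Omega} gives
\begin{equation}\label{eqn:df}
df=(1-4\kappa)\,\eta,\qquad\omega(f,\eta)=0,\qquad\omega(\eta\wedge\eta)=0 .
\end{equation}

Near a point lying on exactly the components $D_{s_1},\dots,D_{s_k}$, choose
coordinates $t_1,\dots,t_4$ in which $s_j$ changes the sign of $t_j$ only. The
eigenvalues of $\kappa s_j$ do not differ by a nonzero integer. By the local
normal form of logarithmic connections \cite{De}, a branch of $\Phi$ has the
form
\begin{equation}\label{eqn:normal}
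\textstyle\Phi=\Phi_0\,\big(\prod_{j\le k}t_j^{\kappa s_j}\big)\,H(t),
\end{equation}
with $\Phi_0$ constant and with a unique holomorphic $H$ such that $H(0)=1$.
Uniqueness implies $H(s_jt)=s_jH(t)s_j$.

We let a meridian act by $t_j\mapsto e^{\pi i}t_j$. This choice of orientation
is harmless, because $\sigma_v\mapsto\sigma_v^{-1}$ defines an automorphism of
$G$. By \eqref{eqn:normal}, such a meridian has image
$\Phi_0s_je^{\pi i\kappa s_j}\Phi_0^{-1}$ under $R'_\kappa$.

\begin{lemma}\label{lemma:monodromy}
Let $\lambda=e^{\pi i\kappa}$ and $q=-\lambda^{-2}$. Then $R'_\kappa$ and
$R_{q,\lambda}$ have the same character.
\end{lemma}

\begin{proof}
Both depend analytically on $\kappa$, and they agree at $\kappa=0$. So it
suffices to show that they are conjugate over $\CC[[\kappa]]$. Suppose that
they agree modulo $\kappa^m$. Their difference in order $m$ is a cocycle
$G\to\End(U)$, where $G$ acts through $W$. In both representations we have
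$\sigma_v^2=1+(\lambda-\lambda^{-1})\sigma_v$, and $\kappa$ divides
$\lambda-\lambda^{-1}$. So the cocycle vanishes on the $\sigma_v^2$, and it
descends to the finite group $G_2$. It is then a coboundary. After a
conjugation which is trivial modulo $\kappa^m$, the representations therefore
agree modulo $\kappa^{m+1}$.
\end{proof}

\subsection{Extension across the discriminant}
From now on $\kappa=\frac12-\frac1\ell$, so that $q=e^{2\pi i/\ell}$ and
$1-4\kappa=\frac4\ell-1$. The marked moduli space is ramified of order two
along the discriminant. So an orbifold chart of $\M^\st_\cub[\ell]$ is given by
$w_j=t_j^{2/\ell}$ for $j\le k$ and $w_j=t_j$ for $j>k$.

We can choose the local lift so that $c(s_jt)=\pm s_jc(t)$ for $j\le k$. The
sign is $+$, because a form $c_S$ whose $S$ contains the root of $s_j$ is
anti-invariant under $s_j$ and vanishes simply along $t_j=0$.

\begin{lemma}\label{lemma:extension}
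For such a lift, $f$ and $\eta$ are holomorphic in $w$. At the origin $f\ne0$,
and $\eta$ maps the tangent space injectively to $U/\CC f$.
\end{lemma}

\begin{proof}
Call a function \emph{even} if it is holomorphic in
$t_1^2,\dots,t_k^2,t_{k+1},\dots,t_4$. Such a function is holomorphic in $w$.
We have $\Delta=t_1\cdots t_k$ up to an even unit. Ignoring this unit and
$\Phi_0$, we obtain $f$ and $\eta$ by applying
$\prod_jt_j^{\kappa(s_j-1)}$ to $Hc$ and $H\,dc$.

For $I\subset\{1,\dots,k\}$, consider the joint eigenspace on which $s_j=-1$
precisely for $j\in I$. There the above operator is multiplication by
$t_I^{-2\kappa}$, where $t_I=\prod_{j\in I}t_j$. By equivariance, the
corresponding component of $Hc$ is $t_I$ times an even function. That of
$H\,dc$ is a combination, with even coefficients, of
\[
t_I\,dt_j/t_j\ \ (j\in I),\qquad t_I\,d(t_j^2)\ \ (j\le k,\ j\notin I),\qquad
t_I\,dt_j\ \ (j>k).
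\]
Now $t_I^{1-2\kappa}=\prod_{j\in I}w_j$ and $dt_j/t_j=\frac\ell2\,dw_j/w_j$. So
$f$ and $\eta$ are holomorphic in $w$. Their values at the origin are $c(0)$
and $dc(0)$, with $dt_j$ replaced by $\frac\ell2dw_j$ for $j\le k$. The lemma
follows, because Coble's map is an immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covers} for $\ell\ne4$]
By Lemmas \ref{lemma:irreducible} and \ref{lemma:monodromy} we may identify
$R'_\kappa$ with $R_{q,\lambda}$. By Schur's lemma this respects $\omega$ up to
a scalar. Then $[f]$ descends to $\M_\cub[\ell]$, the part of
$\M^\st_\cub[\ell]$ over $\M_\cub$. By \eqref{eqn:df} and Lemma
\ref{lemma:extension}, it extends as a Legendrian immersion on each orbifold
chart of $\M^\st_\cub[\ell]$. The isotropy groups of that orbifold leave this
immersion invariant, so they are trivial. This proves the first assertion.

For $\ell=3$ we have $\delta=\sqrt3$. So (i) follows from Lemma
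\ref{lemma:irreducible} and the simplicity of $G_3$.

Let $\ell=5$, so that $B$ has signature $(2,8)$. We claim that $B(f,f)>0$
everywhere. Choose a $W$-invariant hermitian norm on $U$ and put
$\varphi=\frac15\log\|c\|^2$. Rescaling $c$ by a unit $h$ rescales $f$ by
$h^{1-4\kappa}=h^{-1/5}$. So $B(f,f)e^\varphi$ is a well-defined
$G_5$-invariant function on $\M^\st_\cub[5]$. In the above charts, $\|c\|^2$ is
a sum of terms $|t_I|^2\|c_I\|^2$ with $c_I$ even, and $|t_j|^2=|w_j|^5$. Hence
$\varphi$ is of class $C^2$, and it is plurisubharmonic.

By Selberg's lemma there is a subgroup $\Gamma\subset G_5$ of finite index with
$R_q(\Gamma)$ torsion-free. It acts freely: an element with a fixed point has
finite order, so it leaves the immersion $[f]$ invariant, and is then trivial.
The manifold $\Gamma\backslash\M^\st_\cub[5]$ is finite over $\M^\st_\cub$. It
is therefore the complement of a finite set in a normal projective variety. By
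Bertini's theorem, each of its points lies on a smooth compact threefold $Z$
contained in it.

Let $m$ be the minimum of $B(f,f)e^\varphi$ on $Z$, attained at $x$, and
suppose that $m\le0$. We may multiply $f$ by a holomorphic unit $h$ and
subtract $\log|h|^2$ from $\varphi$, and thus arrange that $d\varphi(x)=0$. The
function $B(f,f)-me^{-\varphi}$ on $Z$ has a minimum at $x$, so its Levi form
there is nonnegative. This says that
\[
B(df(\nu),df(\nu))\ \ge\ -m\,e^{-\varphi(x)}\,
\partial_\nu\bar\partial_\nu\varphi\ \ge\ 0\qquad(\nu\in T_xZ).
\]
So $B$ is positive semidefinite on a subspace of dimension three, which is
impossible in signature $(2,8)$. This proves the claim.

The open set $\{B>0\}\subset\PP^9$ is the twistor space of quaternionic
hyperbolic $4$-space. Its projection takes $[\xi]$ to the quaternionic line
$\la\xi,J\xi\ra$, with $J$ as in Lemma \ref{lemma:irreducible}. Since
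$\omega(\xi,J\xi)=B(\xi,\xi)\ne0$, a Legendrian immersion is nowhere tangent to
a fiber. This proves (iii).
\end{proof}

\subsection{The parabolic case}
For $\ell=4$ we have $\kappa=\frac14$, and \eqref{eqn:df} shows that $[f]$ is
constant. We therefore integrate $\eta$ instead. We use the notation of
Subsection \ref{subsect:q=i}.

\begin{proof}[Proof of Theorem \ref{thm:covers} for $\ell=4$]
The constant line $P=\CC f$ is invariant under $R'_\kappa$. A meridian acts on
it by $\lambda$, since $P$ is spanned by $\Phi_0c(0)$ and $s_jc(0)=c(0)$. By
Lemma \ref{lemma:monodromy}, the $G$-module $\Hom(P,U)$ then has the character
of $R$. Its composition factors are thus $V$ and two characters. It follows
that $\Hom(P,P^\perp/P)\cong V$, and by Schur's lemma the symplectic forms
agree up to a scalar.

The assignment $f\mapsto\eta\bmod P$ is independent of the choices of $c$ and
of the root of $\Delta$. So it defines an equivariant $V$-valued $1$-form
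$\bar\eta$. By Lemma \ref{lemma:extension}, $\bar\eta$ is holomorphic on the
charts of $\M^\st_\cub[4]$ and injective on their tangent spaces. As before,
the isotropy groups are then trivial. The manifold $\M^\st_\cub[4]$ is simply
connected, because the fourth powers of the meridians bound discs in it. By
\eqref{eqn:df}, $\eta$ is closed for $\kappa\ne\frac14$, and so by continuity
for $\kappa=\frac14$. A primitive of $\bar\eta$ is therefore a Lagrangian
immersion
\[
f_1:\M^\st_\cub[4]\to V,\qquad f_1(gx)=gf_1(x)+b(g),
\]
where $b:G_4\to V$ is a cocycle.

The group $N\cong\Heis$ is torsion-free, so it acts freely. The quotient
$X=N\backslash\M^\st_\cub[4]$ has degree $|K/N|=256$ over $\M^\st_\cub(L)$. It
is the complement of a finite set in a normal projective variety $\bar X$, so
its holomorphic functions are constant. Hence $b$ does not vanish on $N$. Its
restriction to $N$ is an equivariant homomorphism $\bar N\to V$, which is
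$\ZZ[i]$-linear because it commutes with $z_5$. By Schur's lemma it is a
multiple of $\theta$, and we rescale $f_1$ so that it equals $\theta$. Then
$f_1$ induces a Lagrangian immersion of $X$ in
$V/\theta(\bar N)\cong(\CC/\ZZ[i])^8$.

It remains to lift $f_1$ to the affine chart $\mathbb A=\{\phi=1\}$ of
$\PP(U)$. The quotient $\mathbb A/\CC n$ is an affine space over $V$, on which
$N$ acts by the translations $\theta$. Two cocycles which agree on $N$ are
cohomologous, because $G_4/N$ is finite. So we may regard $f_1$ as an
equivariant map to $\mathbb A/\CC n$.

For any holomorphic lift $f_2$ of $f_1$ to $\mathbb A$, the form
$\omega(f_2,df_2)$ is closed, as $f_1$ is Lagrangian. Adding $hn$ to $f_2$
changes this form by $-dh$. So there is a Legendrian lift, unique up to adding
a constant multiple of $n$. Its failure to be equivariant is a cocycle
$G_4\to\CC n$. On $N$ this cocycle is an equivariant homomorphism, and it
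vanishes because $z_5^2$ acts as $-1$ on $\bar N$ and as $1$ on $n$. So it is a
coboundary, and one of the Legendrian lifts is equivariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kahler}]
The smooth quasi-projective fourfold $X$ has fundamental group $N\cong\Heis$. A
general hyperplane section of $\bar X$ misses the finite set
$\bar X\smallsetminus X$, and is a smooth projective threefold. By the
Lefschetz theorem in the form of \cite[Part II, \S5.1]{GM}, a general
hyperplane section of a smooth quasi-projective variety of dimension at least
three has the same fundamental group as that variety.
\end{proof}

\end{document}
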